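# Measuring Anti-Correlations in Seasonal Electricity Prices by Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ spot prices generated by a self-affine Gaussian walk of Hurst exponent $H$. The walk is seen through unknown increasing supply curves, one for each of the $p$ positions in a seasonal cycle. We prove that $H$ can be measured with an error of order $n^{-1/2}+(p/n^{2-H})^{1/2}$ whenever $p/n\to0$, and that no method does better by more than a logarithmic factor. There is thus a cross-over at $p\approx n^{1-H}$. A logarithmic factor below it, the unknown curves cost nothing: an estimator based on ranks attains the Cramér–Rao bound of the hidden walk itself. The results hold for every $H\in(0,1)$.

## 1 Introduction

In a deregulated power market the spot price is fixed where supply meets demand. The price is therefore an increasing, strongly non-linear function of the load [2,3], and this function changes with the day of the week and the time of the year.

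Simonsen [1] analyzed the Nordic spot price by the Average Wavelet Coefficient (AWC) method and reported anti-persistence, with $H=0.41\pm0.02$ on scales from days to years. The error bar is a regression error. The periodic trends were left in the data. For the daily trend this was justified by the decoupling of scales, but the annual trend lies inside the fitted range, and its effect could only be judged empirically.

The theory of such measurements has three main parts.

- For a directly observed walk, wavelet estimators are well developed [4], including calibrated and outlier-resistant ones [5]. The smallest possible variance is known and is attained by likelihood methods [6,7]. These methods are not invariant under a non-linear distortion of the signal.
- Estimators based on ordinal patterns are invariant under one increasing distortion [8,9]. The standard one, the zero-crossing estimator, is inefficient, and it converges at rate $n^{-1/2}$ only for $H<3/4$. With seasonal distortions it must use increments over whole cycles.
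- Efficiency of ranks has been established in copula and regression models with independent observations [10–12]. That theory does not cover a non-stationary walk or a growing number of unknown curves.

In this paper we allow an arbitrary increasing curve at every position of the cycle, and determine how accurately $H$ can be measured for every cycle length. The method we propose removes all such seasonality exactly, has error bars that are valid at every sample size, and is optimal in the sense stated in the abstract. The results are theorems; no data are analyzed.

## 2 The data

Let $X_t=\sigma B_H(t)$, where $B_H$ is fractional Brownian motion and $\sigma>0$ is unknown. The *season* of a time $t$ is $t\bmod p$. We observe

$$Y_t=g_{t\bmod p}(X_t),\qquad t=1,\dots,n,$$

where $g_0,\dots,g_{p-1}$ are unknown strictly increasing functions. They need not be continuous, and both they and $p$ may change with $n$.

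The choice $g_j(x)=x+s_j$ is the picture of Ref. [1], a self-affine price plus a periodic trend. The model also contains multiplicative trends, logarithmic prices, and spikes caused by a steep supply curve. If one delivery hour per day is used, nothing is assumed below the 24 h cross-over found in Ref. [1].

Let $R$ denote the ranks of the prices within each season. These are also the ranks of $X$, so their law depends only on $(H,n,p)$. We put

$$N=n^{2-H}/p,\qquad \mu=\min(H,1-H),\qquad \rho=\log n .$$

Up to a constant, $N$ is the expected number of same-season pairs of times whose levels differ by at most $\sigma$. In proofs we take $\sigma=1$. The sign $\lesssim$ hides constants that do not depend on $n$ or $p$.

## 3 Self-affine processes and their Fisher information

Write $\langle\cdot\rangle$ for the average over $\lambda\in[-\pi,\pi]$. The increments of $B_H$ have the spectral density

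$$f(\lambda)=2\sin(\pi H)\Gamma(2H+1)(1-\cos\lambda)\sum_{k\in\mathbb Z}|\lambda+2\pi k|^{-1-2H}\asymp|\lambda|^{1-2H}.$$

Define

$$\beta=\tfrac12\langle\partial_H\log f\rangle,\qquad \ell=\partial_H\log f-2\beta,\qquad I(H)=\tfrac12\langle\ell^2\rangle .$$

We use the following theorem of Cohen, Gamboa, Lacaux and Loubes [7]. Let $\theta=(H,\log\sigma)$, and let $Z_n$ be the score of $(X_1,\dots,X_n)$ divided by $\sqrt n$. Then, uniformly for bounded $u$,

$$\log\frac{dP_{\theta+u/\sqrt n}}{dP_\theta}=u\cdot Z_n-\tfrac12u^T\mathcal Ju+o_P(1). \tag{1}$$

Here $\mathcal J=\frac12\langle\nabla_\theta\log(\sigma^2f)\,\nabla_\theta\log(\sigma^2f)^T\rangle$. Moreover, $Z_n$ converges in law to $\mathcal N(0,\mathcal J)$, and its covariance converges to $\mathcal J$.

Let $S_n$ be the score in the direction $(1,-\beta)$, so that $\operatorname{Var}S_n\sim nI(H)$. By the convolution theorem [13], no regular estimator of $H$ has an asymptotic variance below $1/(nI(H))$, even when $X$ is observed.

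We need three elementary bounds. Let $\Sigma$ be the covariance matrix of $(X_1,\dots,X_n)$, and put $(DV)_t=V_{t+1}-2V_t+V_{t-1}$.

First, let $V$ be a finitely supported sequence and let $\sum c_t=0$. Passing to increments and using Cauchy–Schwarz in frequency gives

$$\Big(\sum c_tV_t\Big)^2\lesssim\|V\|_*^2\operatorname{Var}\Big(\sum c_tX_t\Big),\qquad \|V\|_*^2=\langle|\lambda|^{1+2H}|\hat V|^2\rangle . \tag{2}$$

As $X_0=0$, this implies $V^T\Sigma^{-1}V\lesssim\|V\|_*^2$ for $V\in\mathbb R^n$ extended by zero. In particular, the diagonal of $\Sigma^{-1}$ is bounded.

Second, call $\phi$ a *bump of width $m$* if $0\le\phi\le1$, its support has length $O(m)$, and $|D\phi|\lesssim m^{-2}$. Since $|\lambda|^{1+2H}\le m^{-1-2H}(1+m^4\lambda^4)$, bumps with separated supports satisfy

$$\Big\|\sum a_k\phi_k\Big\|_*^2\lesssim m^{-2H}\sum a_k^2 . \tag{3}$$

Third, $U=DX$ is stationary, with bounded spectral density $f_U=|1-e^{i\lambda}|^2f$ and covariances $O(|t-s|^{2H-4})$. Hence $D\Sigma D^T$ has bounded norm, and

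$$\sum_{1<t<n}(DV)_t^2\lesssim V^T\Sigma^{-1}V . \tag{4}$$

## 4 The Rank Crossing Method

Take two times $s<t$ of the same season. Whether the two pieces of path exchange order between the offsets $-r$ and $r$ can be read from $R$. Put

$$\chi_r(s,t)=\mathbf 1\{(X_{t+r}-X_{s+r})(X_{t-r}-X_{s-r})<0\},\qquad K_r=\sum\frac{t-s}{n}\,\chi_r(s,t),$$

where the sum runs over same-season pairs with $r<s<t\le n-r$. Thus $K_r$ is a weighted Kendall distance between rankings of the cycles. It grows like $r^H$, as do the level-crossing counts of Ref. [14].

**First stage.** Start from $H^{(0)}=\log_2(K_2/K_1)$, and let $d=\lceil2/\min(H^{(0)},1-H^{(0)})\rceil$. Corrections to scaling are removed by Richardson extrapolation. Define

$$P_h(z)=\sum_la_l(h)z^l=\prod_{i,k\ge0,\ 1\le i+k\le d}\big(z-2^{(1+i)h+k(1-h)}\big),$$

and apply $d$ times, starting at $H^{(0)}$, the map

$$h\mapsto\log_2\frac{\sum_la_l(h)K_{2^{l+1}}}{\sum_la_l(h)K_{2^l}} . \tag{5}$$

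Round the result to the grid $n^{-1/2}\mathbb Z$ and call it $\tilde H$.

**Second stage.** Draw one path $X^*$ of fractional Brownian motion with exponent $\tilde H$ and $\sigma=1$, conditioned to have the ranks $R$. This is the latent-variable step of the rank likelihood [10]. Let $\mathcal L(H,\log\sigma)$ be the Gaussian log-likelihood of $X^*$. With $\beta$ and $I$ evaluated at $\tilde H$, take one step of Le Cam's type:

$$\hat H=\tilde H+\frac{\mathcal L(\tilde H+n^{-1/2},-\beta n^{-1/2})-\mathcal L(\tilde H-n^{-1/2},\beta n^{-1/2})}{2\sqrt n\,I}. \tag{6}$$

If a step is undefined or leaves $(0,1)$, the value $1/2$ is returned.

**Error bars.** The law of either estimator depends only on $(H,n,p)$. Let $c(h)$ be the $(1-\alpha)$-quantile of $|\hat H-h|$ when the exponent is $h$. Then $\{h:|\hat H-h|\le c(h)\}$ contains $H$ with probability at least $1-\alpha$, for every $n$ and all curves. The same holds for $\tilde H$.

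## 5 Analytical results

**Theorem.** *Fix $H\in(0,1)$.*

*(a) If $p/n\to0$, then $\tilde H-H=O_P(n^{-1/2}+N^{-1/2})$.*

*(b) Let $H_n-H=o\big(n^{-1/2}+N^{-1/2}(\log n)^{-5/2}\big)$. For any tests of $H$ against $H_n$ based on the prices $Y$, there are curves for which the two error probabilities add up to at least $1-o(1)$. If $p/n\not\to0$, no estimator is consistent uniformly over the curves.*

*(c) If $p\le n^{1-H}(\log n)^{-8/(1-H)}$, then the Fisher information of $R$ is $nI(H)(1+o(1))$, and*

$$\sqrt n(\hat H-H)=\frac{S_n}{\sqrt n\,I(H)}+o_P(1)\ \Longrightarrow\ \mathcal N\big(0,1/I(H)\big).$$

Part (b) applies to every method, wavelets included. Part (c) says that $\hat H$ agrees to first order with an efficient estimator computed from the hidden walk.

The gain is visible already for $p=1$ and $H=1/2$. The zero-crossing estimator then has asymptotic variance $\pi^2/(16n\log^22)\approx1.28/n$. That of $\hat H$ is about $0.385/n$, since

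$$I(1/2)=\sum_{k\ge1}\big[(k+1)\log(k+1)-2k\log k+(k-1)\log(k-1)\big]^2\approx2.60 .$$

### 5.1 Proof of (a)

A *box of scale $L$* is a set of same-season pairs $(s,t)$, where $s$ and $t$ range over two intervals of length at most $L$ at a distance between $L$ and $10L$. A non-empty box has $p\lesssim L$ and contains $O(L^2/p)$ pairs. For two pairs $a=(s,t)$ and $a'=(s',t')$ in a box, let $w\le\bar w$ be the smaller and the larger of $1+|s-s'|$ and $1+|t-t'|$.

**Lemma 1.** *Let $F=\sum_rc_r\chi_r$ be a fixed finite sum, and let $L$ be large. Then*

$$|E\,F(a)F(a')|\lesssim(L\bar w)^{-H}w^{-\alpha}$$

*with $\alpha=0$. If $\sum_rc_rr^{(1+i)H+k(1-H)}=0$ for all $i,k\ge0$ with $i+k\le d$, the bound holds with $\alpha=\min((d+1)\mu,\,2-H)$.*

*Proof.* Put $Z(i)=X_{t+i}-X_{s+i}$, and define $Z'(i)$ likewise for $a'$. Condition on the increments of $X$ within the largest lag of $s,t,s',t'$.

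Suppose that $\bar w$ is large, say with $\bar w=1+|t-t'|$. Apply (2) and (3) to two bumps. The first has width $L$, equals one near $t,t'$ and vanishes near $s,s'$. The second has width $\bar w$, equals one near $t'$ and vanishes near the other three times. Neither changes the increments on which we condition. So the conditional variance of $xZ(0)+yZ'(0)$ is

$$\gtrsim(x+y)^2L^{2H}+y^2\bar w^{2H}. \tag{7}$$

The conditional density of $(Z(0),Z'(0))$ is therefore $O((L\bar w)^{-H})$. A crossing forces $|Z(0)|\le|Z(r)-Z(0)|+|Z(-r)-Z(0)|$, and this proves the bound with $\alpha=0$. For bounded $\bar w$ the first bump alone suffices.

It remains to treat large $w$. Let $W,\eta=\frac12(Z(r)\pm Z(-r))$, and define $W',\eta'$ from $Z'$ with a lag $r'$. Then $\chi_r(a)=\mathbf 1\{|W|<|\eta|\}$, and $W$ and $\eta$ are uncorrelated. With $\kappa=2^{H-1/2}$,

$$\operatorname{Var}\eta=\kappa^2r^{2H}-2H(2H-1)r^2(t-s)^{2H-2}+O(L^{2H-4}),\qquad \operatorname{Var}W=\operatorname{Var}Z(0)-\operatorname{Var}\eta .$$

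Furthermore, $\operatorname{Cov}(Z(i),Z'(i'))=\Psi(i'-i)$, where

$$2\Psi(x)=|t'-s+x|^{2H}+|s'-t+x|^{2H}-|t'-t+x|^{2H}-|s'-s+x|^{2H}.$$

The first two terms contribute $O(\bar wL^{2H-2})$ to $\Psi'(0)$. Hence $|\Psi'(0)|\lesssim w^{2H-1}+\bar w^{2H-1}$. For bounded $x$ we also have $|\Psi''|\lesssim w^{2H-2}$ and $|\Psi'''|\lesssim w^{2H-3}$. Taylor's formula gives

$$\operatorname{Cov}(\eta,\eta')=-rr'\Psi''(0)+O(w^{2H-3}).$$

Up to $O(w^{2H-2})$, it also gives

$$\operatorname{Cov}(W,W')=\Psi(0),\qquad\operatorname{Cov}(\eta,W')=-r\Psi'(0),\qquad\operatorname{Cov}(W,\eta')=r'\Psi'(0).$$

Let $A$ be the inverse square root of the covariance matrix of $(Z(0),Z'(0))$. By (7), $\|A\|\lesssim\bar w^{-H}$ and $\det A\lesssim(L\bar w)^{-H}$. Write $\mathrm{Id}+\Pi$ for the covariance of the four-dimensional vector $\big(A(W,W'),\ \eta/(\kappa r^H),\ \eta'/(\kappa r'^H)\big)$, and $\varphi_\Pi$ for its density. Put $\Gamma=\kappa A\operatorname{diag}(r^H,r'^H)$. A change of variables gives

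$$E\,\chi_r(a)\chi_{r'}(a')=\kappa^2(rr')^H\det A\ \Theta(\Pi,\Gamma), \tag{8}$$

$$\Theta(\Pi,\Gamma)=\int_{|x|<|y|,\ |x'|<|y'|}\varphi_\Pi\big(\Gamma(x,x'),y,y'\big)\,dx\,dx'\,dy\,dy' .$$

The function $\Theta$ is smooth near $(0,0)$.

By the estimates above, each entry of $\Pi$ and $\Gamma$ is, up to $O(w^{H-2})$, a polynomial without constant term in $r^H,r^{1-H},r'^H,r'^{1-H}$. Its coefficients do not depend on the lags, and those of degree $k$ are $O(w^{-k\mu})$. Taylor expansion therefore shows that $\Theta$ is a polynomial of degree at most $d$ in these four variables, plus $O(w^{-(d+1)\mu}+w^{H-2})$. Multiplying (8) by $c_rc_{r'}$ and summing annihilates the polynomial. ∎

Put $N_L=L^{2-H}/p$. For fixed $a$ and $w$, the number $\bar w$ runs through a bounded number of residue classes modulo $p$. So for any bounded weights $\omega_a$,

$$E\Big(\sum_{a\in\text{box}}\omega_aF(a)\Big)^2\lesssim N_L\sum_{w\le L+1}w^{-\alpha}\big(w^{-H}+L^{1-H}/p\big).$$

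The right side is $O(N_L^2)$ for $\alpha=0$. It is $O(N_L^2L^{-\mu/2})$ for $\alpha\ge\mu/2$, and $O(N_L+N_L^2/L)$ for $\alpha>1$.

Since $P(\chi_r(s,t)=1)\lesssim(t-s)^{-H}$, we have $K_r=O_P(N)$. Extending the sum in $K_r$ to all $1\le s<t\le n$ changes it by $O_P(N/n)$, and pairs with bounded $t-s$ contribute $O(1)$. The other pairs split into $O(n/L)$ boxes at each dyadic scale $L$, where the weights are $O(L/n)$. The triangle inequality in $L^2$ now gives geometric sums over $L$, and yields

$$K_{2r}-2^HK_r=O_P(Nn^{-\mu/4}), \tag{9}$$

$$\sum_la_l(H)\big(K_{2^{l+1}}-2^HK_{2^l}\big)=O_P\big(\sqrt N+N/\sqrt n\big)\quad\text{if }(d+1)\mu>1. \tag{10}$$

For (10) we used that $(z-2^H)P_H(z)$ has all the roots required by Lemma 1.

We also need $N/K_1=O_P(1)$. Fix $M$, let $L=\lfloor n/(4M)\rfloor$, and take $M$ consecutive translates, by $4L$, of a full box of scale $L$. Let $C_k$ be the sum of $\chi_1$ over the $k$-th box. The arcsine formula gives $P(\chi_1(s,t)=1)\sim(2\kappa/\pi)(t-s)^{-H}$. Thus $EC_k\gtrsim N_L$, while $EC_k^2\lesssim N_L^2$.

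For pairs in boxes $k$ and $k'$, let $L$ and $|k-k'|$ tend to infinity. Then $\Pi$, $\Gamma$ and the correlation of $Z(0)$ with $Z'(0)$ all tend to zero. As $\Theta(0,0)=4/\pi^2$, Eq. (8) gives $\operatorname{Cov}(C_k,C_{k'})=o(N_L^2)$. By Chebyshev's inequality, $K_1\ge c_MN$ for some $c_M>0$, with a probability that approaches one as first $n$ and then $M$ tends to infinity.

Hence $H^{(0)}-H=O_P(n^{-\mu/4})$. With probability tending to one, $d$ takes one of at most two values, both with $(d+1)\mu>2$. All roots of $P_H$ exceed $2^H$, so by (9) the denominator in (5) is of order $N$ for $h$ near $H$. By (9), (10) and the smoothness of the $a_l$, one application of (5) turns an error $e$ into

$$O_P\big(n^{-1/2}+N^{-1/2}+e\,n^{-\mu/4}\big).$$

After $d$ applications the last term is $O_P(n^{-1/2})$. This proves (a).

### 5.2 Proof of (b)

The ranks can be found by reading few values of $X$, and few values carry little information. The idea is related to the revealment method of Schramm and Steif [15].

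*Few values carry little information.* For exponents near $H$ we have

$$|x^T(\partial_H\Sigma)x|\lesssim\rho\,x^T\Sigma x\quad\text{for all }x. \tag{11}$$

Indeed, $x^T\Sigma x=\langle|\hat y|^2f\rangle$, where $y$ is the vector of coefficients on the increments, and $|\partial_Hf|\lesssim(1+|\log|\lambda||)f$. This settles the frequencies $|\lambda|\ge n^{-2/(1-H)}$. The lower frequencies contribute $o(|y|^2/n^2)$, whereas $\langle|\hat y|^2f\rangle\gtrsim\langle\lambda^2|\hat y|^2\rangle\gtrsim|y|^2/n^2$.

Consider a procedure that reads distinct coordinates of $X$ one at a time, chooses each from the values already seen, and stops after $\tau$ readings. The density of its record is the Gaussian density of the coordinates read. Let $CC^T$ be the Cholesky factorization of their covariance matrix, in the order of reading. Let $\xi_1,\dots,\xi_\tau$ be the standardized innovations, and put $B=C^{-1}\partial_H(CC^T)C^{-T}$. The score of the record is

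$$\sum_{i\le\tau}\Big[\xi_i\sum_{l<i}B_{il}\xi_l+\tfrac12B_{ii}(\xi_i^2-1)\Big].$$

Given the past, $\xi_i$ is standard normal and the $B_{il}$ with $l\le i$ are known. The score is therefore a martingale.

By (11), $\|B\|\lesssim\rho$. The strictly lower triangular part of $B$ has norm $O(\rho^2)$: dyadic splitting writes it as a sum of $\lceil\log_2n\rceil$ matrices, each made of blocks of $B$ with disjoint rows and columns. Since $E\sum_{i\le\tau}\xi_i^2=E\tau$, the Fisher information of the record is $O(\rho^4E\tau)$.

*Few values determine the ranks.* For each multiple $u<n$ of $p$, find the signs of $Z_s=X_{s+u}-X_s$ by bisection. On a dyadic interval of length $2^i$, read $Z_s$ at the left end. If $|Z_s|>2\rho\,2^{iH}$ or $i=0$, assign its sign to the whole interval. Otherwise treat both halves.

The answer is correct if $|X_t-X_s|\le\rho|t-s|^H$ for all $s,t\le n$. This event has probability $1-o(1)$ for every exponent within $1/\rho$ of $H$. For such exponents, an interval of length $2^i$ is split with probability $O(\rho\,2^{iH}u^{-H})$. Therefore

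$$E\tau\lesssim\sum_u\sum_in2^{-i}\rho\,2^{iH}u^{-H}\lesssim\rho N .$$

Integrating the score from $H$ to $H_n$ bounds the total variation distance between the two laws of $R$ by

$$o(1)+O\big(|H_n-H|\,\rho^{5/2}\sqrt N\big).$$

By (1), this distance also tends to zero when $H_n-H=o(n^{-1/2})$. Passing to subsequences, it tends to zero under the hypothesis of (b).

Suppose instead that $p\ge cn$ along a subsequence. For any exponent $h$, the event $\sup_{u\le1}|B_h(u)-u|<c/2$ has positive probability, since fractional Brownian motion has full support. By self-similarity, with at least this probability the walk increases within every season. The laws of $R$ for two fixed exponents then stay at a distance bounded away from one.

*Prices are no better than ranks.* We use an order-invariance argument of the kind in Ref. [16]. Fix $n$, two exponents, a test $T(Y)\in[0,1]$, and a small $\epsilon>0$. For integers $i_1,\dots,i_n$, put $\bar T(i)=E\,T(i_1+\zeta_1,\dots,i_n+\zeta_n)$, where the $\zeta$'s are independent and uniform on $(0,\frac12)$. By Ramsey's theorem there is an infinite set of positive integers on which $\bar T$, at distinct arguments, depends only on their order, up to $\epsilon$.

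Cut a large interval into finitely many cells, so that under both exponents all $X_t$ lie in distinct cells with probability at least $1-\epsilon$. To each season $j$ and cell $c$ assign an integer $i(j,c)$ from the Ramsey set, increasing in lexicographic order. On cell $c$, let $g_j$ be linear, starting at $i(j,c)+\zeta_{j,c}$ and rising by $\epsilon/(2n)$. Extend $g_j$ increasingly outside the interval.

Given $X$ in distinct cells, the average of $T(Y)$ over the $\zeta_{j,c}$ is within $\epsilon$ of a value of $\bar T$. It is hence within $2\epsilon$ of a function of $R$. So for some choice of the $\zeta_{j,c}$, the summed errors of $T$ are at least those of a rank test minus $6\epsilon$. This proves (b).

### 5.3 Proof of (c)

The ranks confine $X$ to a convex cone. We show that $S_n$ varies little on this cone.

For $x\in\mathbb R^n$, let $t^-$ be the time of the same season whose value lies immediately below $x_t$, if there is one. Put $d_t=x_t-x_{t^-}$. Call $t$ *tight* if $d_t\le1$ and $d_t|(\Sigma^{-1}x)_t|\le1$. For $V\in\mathbb R^n$ define

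$$\mathcal E_j=\sum_{\substack{t\text{ in season }j\\1<t<n}}(DV)_t^2+\sum_{\substack{t\text{ in season }j\\t\text{ tight}}}\frac{(V_t-V_{t^-})^2}{d_t^2},\qquad\mathcal E(x,V)=\sum_j\mathcal E_j .$$

The next lemma combines Bochner's identity with Hardy's inequality. Related inequalities on the orthant appear in Ref. [17].

**Lemma 2.** *Let $G$ be a polynomial such that $|\nabla G(x)\cdot V|\le A(x)\,\mathcal E(x,V)^{1/2}$ for almost all $x$ and all $V$. Then $E\operatorname{Var}(G(X)\mid R)\lesssim E\,A(X)^2$.*

*Proof.* Let $\pi$ be the law of $X$ on one cone. Put $\varphi=\frac12x^T\Sigma^{-1}x$ and $L=\Delta-\nabla\varphi\cdot\nabla$. Let $u\in C_c^\infty(\mathbb R^n)$ be invariant under permutations within seasons.

The normal derivative $\partial_\nu u$ vanishes on every face $x_t=x_{t^-}$. As the faces are flat, $\nabla u\cdot\nabla\partial_\nu u$ vanishes there too. Integration by parts thus has no boundary terms, and gives

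$$\int G\,Lu\,d\pi=-\int\nabla G\cdot\nabla u\,d\pi,\qquad\int(Lu)^2d\pi=\int\big(\|\nabla^2u\|_{HS}^2+\nabla u^T\Sigma^{-1}\nabla u\big)d\pi .$$

Fix all coordinates except $x_t$, and regard $y=\partial_tu-\partial_{t^-}u$ as a function of $d=d_t$. Then $y(0)=0$. If $t$ is tight at $d$, the density of $\pi$ at $d$ is at most a constant times its value at any point of $[0,d]$, because $(\Sigma^{-1})_{tt}$ is bounded. Hardy's inequality, applied to $|y'|$ times the square root of the density, gives

$$\int_{t\text{ tight}}y^2d_t^{-2}\,d\pi\lesssim\int y'^2d\pi\le2\int|\nabla\partial_tu|^2d\pi .$$

Summing over $t$ and using (4), we get $\int\mathcal E(x,\nabla u)\,d\pi\lesssim\int(Lu)^2d\pi$. Hence $|\int G\,Lu\,d\pi|\lesssim\|A\|_{L^2(\pi)}\|Lu\|_{L^2(\pi)}$.

It remains to see that the functions $Lu$ are dense among the centered functions of $L^2(\pi)$. We argue as in Ref. [18]. Let $k$ be orthogonal to all of them. Extend $k$ and $\varphi$ from the cone to $\mathbb R^n$ by symmetry; the extended $\varphi$ is locally Lipschitz. Then

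$$\Delta(ke^{-\varphi})=-\operatorname{div}(ke^{-\varphi}\nabla\varphi)$$

in the sense of distributions. So $k$ is locally in the Sobolev space $W^{1,2}$, and $\operatorname{div}(e^{-\varphi}\nabla k)=0$. Testing with $\vartheta^2k$ for a cut-off $\vartheta$ gives $\int\vartheta^2|\nabla k|^2e^{-\varphi}\le4\int|\nabla\vartheta|^2k^2e^{-\varphi}$. Letting $\vartheta\to1$ shows that $k$ is constant. ∎

Next we show that most gaps between levels are small. Put

$$M=\lceil\rho^{3/(1-H)}\rceil,\qquad m=\lfloor n/M\rfloor,\qquad b=m^H,\qquad\delta=2pb/m .$$

The hypothesis of (c) gives $\rho^2M\delta\to0$. Consider the blocks $B_k=\{km+1,\dots,(k+1)m\}$ for $1\le k\le M-2$. Let $J_k$ be the interval spanned by $X$ on $B_k$ and the two adjacent times. Season $j$ *covers* block $k$ if every level within $\rho+3$ of $J_k$ lies within $\delta$ of some $X_t$, with $t$ in season $j$ and $1<t<n$.

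**Lemma 3.** *Uniformly in $j$, the expected number of blocks not covered by season $j$ is $o(M)$.*

*Proof.* Let $\phi_k$ be a bump of width $m$, supported well inside $B_k$ and equal to one on its middle third. By (2) and (3), $\Sigma\ge\eta^2b^2\sum_k\phi_k\phi_k^T$ for a small constant $\eta>0$. We may therefore write

$$X=X'+\eta b\sum_k\varepsilon_k\phi_k ,$$

where $X'$ is centered Gaussian and the $\varepsilon_k$ are independent standard normal variables, independent of $X'$.

Fix $\Lambda\ge1$, and let $t_k$ be the center of $B_k$. Call block $k$ *regular* if the following conditions hold.

1. $|X'_{t_k}|\le\Lambda n^H$.
2. $|X'_t-X'_{t_k}|\le\Lambda b$ on $B_k$ and at the two adjacent times.
3. At most $\Lambda m/p$ ordered pairs of season-$j$ times in the middle third satisfy $|X'_s-X'_t|\le\delta$.

Each condition fails with probability $O(1/\Lambda)$, by Markov's inequality. For the first two, use $X'=E[X\mid X']$, Jensen's inequality and self-similarity. For the third, differences of $X'$ and of $X$ agree on the middle third, so the expected count is $\lesssim(m/p)(1+\delta m^{1-H}/p)=3m/p$.

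In a regular block, let $A_k$ be the $\delta/2$-neighborhood of the values of $X'$ at the times in condition 3. There are at least $m/(4p)$ such times. Cauchy–Schwarz gives

$$|A_k|\ge\frac{(\delta m/4p)^2}{\delta\Lambda m/p}=\frac b{8\Lambda}.$$

Let $x$ be a level within $4\Lambda b$ of $X'_{t_k}$. Given $X'$, the event $\eta b\varepsilon_k\in x-A_k$ has probability at least some $c_\Lambda>0$. On this event a season-$j$ value of $X$ lies within $\delta/2$ of $x$. These events are independent for different $k$.

Cut $[-\Lambda n^H,\Lambda n^H]$ into $O(\Lambda M^H)$ cells of length $b$. Call a cell *crowded* if it contains $X'_{t_k}$ for at least $M^{(1-H)/2}\ge\rho^{3/2}$ regular blocks. Only $o(M)$ regular blocks fall in the other cells.

A point of $(\delta/2)\mathbb Z$ within $3\Lambda b$ of a crowded cell is missed with probability at most $(1-c_\Lambda)^{\rho^{3/2}}=o(1/n)$. There are $O_\Lambda(n)$ such points, so with probability $1-o(1)$ none is missed. In that case every regular block in a crowded cell with $\eta|\varepsilon_k|\le\Lambda$ is covered, since $J_k$ lies within $2\Lambda b$ of the cell. The expected fraction of uncovered blocks is thus $O(1/\Lambda)+o(1)$, and $\Lambda$ is arbitrary. ∎

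**Lemma 4.** *Let $q=\sum q_re^{ir\lambda}$ be a fixed real even trigonometric polynomial with $\langle qf_U\rangle=0$. Put $Q=\frac12\sum_{1<s,t<n}q_{s-t}U_sU_t$. Then $E\operatorname{Var}(Q\mid R)=o(n)$.*

*Proof.* We have $\nabla Q\cdot V=\sum_tv_t(DV)_t$, where $v_t=\sum_sq_{t-s}U_s$. A *piece* $(k,j)$ is the set of season-$j$ times in $B_k$. Call it *good* if block $k$ is covered by the seasons $j-1,j,j+1$, and if all increments of $X$ and all coordinates of $\Sigma^{-1}X$ are at most $\rho$ in modulus.

By Lemma 3 and Gaussian tail bounds, the expected number of times outside good pieces is $o(n)$. These times contribute at most $A_0\mathcal E^{1/2}$, where $A_0^2$ is the sum of $v_t^2$ over them. Since $Ev_t^4\lesssim1$, we have $EA_0^2=o(n)$.

*A good piece.* Let $h_i$ be the piecewise linear function with $h_i(X_t)=V_t$ for all $t$ in season $i$. For $i=j-1,j,j+1$, every gap of season $i$ that meets the $(\rho+2)$-neighborhood $J'$ of $J_k$ has length at most $2\delta\le1/\rho$. Its upper end is therefore tight, and

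$$\int_{J'}h_i'^2\le2\delta\,\mathcal E_i . \tag{12}$$

Put $\bar h=h_{j+1}-2h_j+h_{j-1}$. With sums over the piece, define

$$W_\pm(x)=\sum v_t\big(\mathbf 1\{X_{t\pm1}>x\}-\mathbf 1\{X_t>x\}\big),$$

and let $\nu$ be the signed measure with mass $v_t$ at each $X_t$. Then

$$\sum v_t(DV)_t=\int h_{j+1}'W_++\int h_{j-1}'W_-+\int\bar h\,d\nu . \tag{13}$$

For $x$ within distance one of $J_k$, take the nearest value $X_t$ of season $j$ with $1<t<n$. Then $X_{t-1},X_t,X_{t+1}$ lie within $\rho+1$ of $x$, so

$$\bar h(x)^2\lesssim(DV)_t^2+\rho\sum_{i=j-1}^{j+1}\int_{|z-x|\le\rho+1}h_i'(z)^2dz .$$

Each $t$ is used for a set of $x$ of length at most $2\delta$. Write $\mathcal E^{(j)}=\mathcal E_{j-1}+\mathcal E_j+\mathcal E_{j+1}$. Integrating over $x$ and using (12) gives $\int(\bar h^2+\bar h'^2)\lesssim\rho^2\delta\,\mathcal E^{(j)}$ on this neighborhood.

Multiply $\bar h$ by a Lipschitz cut-off equal to one on $J_k$. The reproducing kernel of $W^{1,2}(\mathbb R)$ is $\frac12e^{-|x-y|}$. So (13) is at most a constant times $\rho\,(\delta\,\Xi_{kj}\,\mathcal E^{(j)})^{1/2}$ in modulus, where

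$$\Xi_{kj}=\int(W_+^2+W_-^2)+\sum_{s,t}v_sv_te^{-|X_t-X_s|}.$$

Summing over the good pieces by Cauchy–Schwarz, we may apply Lemma 2 with

$$A^2\lesssim A_0^2+\rho^2M\delta\sum_{k,j}\Xi_{kj}. \tag{14}$$

The sum in (14) may be taken over all pieces.

*The mean of $\Xi_{kj}$.* In the blocks, $v_t=\sum_i\alpha_iX_{t+i}$ for an even filter $\alpha$ that annihilates affine functions. Put $\psi(r)=-\frac12\sum_i\alpha_i|r+i|^{2H}$. Then $\psi$ is even, $\psi(r)=O(|r|^{2H-2})$, and

$$E\,v_t(X_a-X_{a'})=\psi(t-a)-\psi(t-a').$$

Since $E\,v_tU_t=\langle qf_U\rangle=0$, we have $\psi(\pm1)=\psi(0)$.

For jointly Gaussian centered variables, with $G''$ taken as a distribution,

$$E\,v_sv_tG(Z)=E[v_sv_t]\,EG(Z)+E[v_sZ]\,E[v_tZ]\,EG''(Z). \tag{15}$$

Let $u=|t-s|>2$. Then $E[v_sv_t]=O(u^{2H-4})$. For $G(z)=e^{-|z|}$ and $Z=X_t-X_s$, moving both derivatives onto the density of $Z$ gives $EG''(Z)=O(u^{-3H})$.

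For the other terms of $\Xi_{kj}$, we use

$$\int W_\pm^2=\tfrac12\sum_{s,t}v_sv_t\big(|X_{t\pm1}-X_s|+|X_t-X_{s\pm1}|-|X_{t\pm1}-X_{s\pm1}|-|X_t-X_s|\big).$$

Take $G(z)=|z|$ in (15). For each of the four differences $Z$, the first term of (15) is $O(u^{3H-4})$, and

$$E[v_sZ]\,E[v_tZ]=-\psi(0)^2+O(u^{2H-2}),\qquad EG''(Z)=\sqrt{2/\pi}\,u^{-H}\big(1+O(1/u)\big).$$

The four leading terms cancel.

Every pair $s\ne t$ thus contributes $O(u^{-H-\mu/2})$ to $E\,\Xi_{kj}$, and every diagonal term contributes $O(1)$. As $u$ is a multiple of $p$,

$$\delta\,E\,\Xi_{kj}\lesssim\delta\,\frac mp\Big(1+\frac{m^{1-H-\mu/2}}p\Big)\lesssim\frac mp\big(\delta+m^{-\mu/2}\big).$$

There are at most $Mp$ pieces. So (14) gives $EA^2\lesssim o(n)+\rho^2M(\delta+m^{-\mu/2})\,n=o(n)$. ∎

*The information in the ranks.* The covariance of $Q$ with $S_n$ is the derivative of $EQ$ in the direction $(1,-\beta)$, namely $\frac n2\langle qf_U\ell\rangle+O(1)$. The covariances of $U$ are summable, so $\operatorname{Var}Q=\frac n2\langle q^2f_U^2\rangle+o(n)$. Therefore

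$$n^{-1}\operatorname{Var}(S_n-Q)\to\tfrac12\langle(\ell-qf_U)^2\rangle .$$

The products $qf_U$ are dense in the even part of $L^2$, because $f_U$ is bounded and positive almost everywhere. Since $\langle\ell\rangle=0$, we may approximate $\ell$ by such products while keeping $\langle qf_U\rangle=0$; it suffices to subtract $\langle qf_U\rangle/\langle f_U\rangle$ from $q$. Lemma 4 now yields

$$E\operatorname{Var}(S_n\mid R)=o(n). \tag{16}$$

The law of $R$ does not depend on $\sigma$, so its score for $H$ is $E[S_n\mid R]$. By (16), this score has variance $nI(H)(1+o(1))$.

*The estimator.* Since $X^*$ has the ranks $R$, formula (6) is a function $G_n(X^*)$ of $X^*$ alone. By (a), $\tilde H-H=O_P(n^{-1/2})$. Inserting (1) into (6) gives, for the true path,

$$\sqrt n\,(G_n(X)-H)=\frac{S_n}{\sqrt n\,I(H)}+o_P(1).$$

Fix $\epsilon>0$. Let $\Omega_n$ be the set of paths $x$ for which $\sqrt n(G_n(x)-H)$ differs by more than $\epsilon$ from $E_H[S_n\mid R]/(\sqrt nI(H))$, evaluated at the ranks of $x$. By (16), $P_H(\Omega_n)\to0$.

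Let $h_n=H+O(n^{-1/2})$ be deterministic. By (1), $P_{h_n}$ and $P_H$ are mutually contiguous. Hence $P_{h_n}(\Omega_n)\to0$, so $P_{h_n}(\Omega_n\mid R)\to0$ in $P_{h_n}$-probability, and therefore also in $P_H$-probability.

With probability arbitrarily close to one, $\tilde H$ is one of a bounded number of such grid points $h_n$. A union bound gives $P(X^*\in\Omega_n)\to0$. Together with (16), this proves (c). ∎

## 6 Conclusions

We have studied the measurement of a Hurst exponent from prices that carry an arbitrary increasing seasonal distortion of period $p$. The best possible error is $n^{-1/2}+(p/n^{2-H})^{1/2}$, up to a logarithmic factor, and it is attained by counting crossings between cycles. For periods a logarithmic factor below $n^{1-H}$, the ranks retain asymptotically all the information in the hidden walk.

Sampled daily, the record of Ref. [1] has $n\approx3160$, and $H=0.41$ gives $n^{1-H}\approx116$. As an order of magnitude, the weekly cycle lies below the cross-over and the annual cycle above it.

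The theorem leaves logarithmic gaps in the lower bound and in the position of the cross-over. It also assumes a fractional Brownian latent walk and strictly increasing curves. Ties from price caps are therefore not covered, nor are the models with a characteristic reversion time that have been proposed for this market [19]. A new numerical value for the Nordic exponent would require applying the method to the data, which we have not done.

## References

1. I. Simonsen, *Measuring anti-correlations in the Nordic electricity spot market by wavelets*, arXiv:cond-mat/0108033.
2. M. T. Barlow, *A diffusion model for electricity prices*, Math. Finance **12** (2002) 287.
3. M. Coulon and S. Howison, *Stochastic behaviour of the electricity bid stack*, J. Energy Markets **2** (2009).
4. P. Abry and D. Veitch, IEEE Trans. Inform. Theory **44** (1998) 2.
5. V. Lakmini and B. Vidakovic, *LEAF: Calibrated and robust wavelet estimation of the Hurst exponent*, arXiv:2611.28538.
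6. R. Dahlhaus, Ann. Statist. **17** (1989) 1749.
7. S. Cohen, F. Gamboa, C. Lacaux and J.-M. Loubes, *LAN property for some fractional type Brownian motion*, arXiv:1111.1077.
8. M. Sinn and K. Keller, *Estimation of ordinal pattern probabilities in fractional Brownian motion*, arXiv:0801.1598.
9. A. Betken, J. Buchsteiner, H. Dehling, I. Münker, A. Schnurr and J. H. C. Woerner, *Ordinal patterns in long-range dependent time series*, arXiv:1905.11033.
10. P. D. Hoff, Ann. Appl. Statist. **1** (2007) 265.
11. P. D. Hoff, X. Niu and J. A. Wellner, arXiv:1110.3572; J. Segers, R. van den Akker and B. Werker, arXiv:1306.6658.
12. P. Hoff and S. Basu, *Extended rank regression for all ordinal data*, arXiv:2607.25006.
13. A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998).
14. A. Feuerverger, P. Hall and A. T. A. Wood, J. Time Ser. Anal. **15** (1994) 587.
15. O. Schramm and J. E. Steif, Ann. of Math. **171** (2010) 619.
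16. S. Moran, M. Snir and U. Manber, J. ACM **32** (1985) 938.
17. B. Klartag, arXiv:1104.2791; A. V. Kolesnikov and E. Milman, arXiv:1510.02971.
18. D. Cordero-Erausquin, M. Fradelizi and B. Maurey, J. Funct. Anal. **214** (2004) 410.
19. M. Rypdal and O. Løvsletten, *Modeling electricity spot prices using mean-reverting multifractal processes*, arXiv:1201.6137.
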